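# A short proof of the Jordan pair characterization of local Moufang sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts and Rijcken proved that a special local Moufang set with abelian root groups, satisfying a characteristic condition and a bilinearity condition, gives rise to a local Jordan pair. Under one further hypothesis, they showed that it is the local Moufang set of that pair. We give a short proof from the axioms, in which the first two Jordan pair identities follow from a single coefficient of the third. We also remove the further hypothesis, both here and in their characterization of $\mathrm{PSL}_2$ over a local ring.

## 1. The theorem

### Local Moufang sets

Permutations act on the left, so products are reversed relative to [R].

A *local Moufang set* $\mathbb M$ consists of a set $X$, an equivalence relation $\sim$ with at least three classes $\bar x$, and groups $U_x$ $(x\in X)$ of $\sim$-preserving permutations. With $G=\langle U_x : x\in X\rangle$, the axioms are:

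- **(LM0)** If $x\sim y$, then $U_x$ and $U_y$ induce the same group on $X/{\sim}$.
- **(LM1)** $U_x$ fixes $x$ and is sharply transitive on $X\setminus\bar x$.
- **(LM1′)** The group induced by $U_x$ is sharply transitive on the classes other than $\bar x$.
- **(LM2)** $gU_xg^{-1}=U_{gx}$ for all $g\in G$.

Fix points $0\not\sim\infty$. By (LM2), $U_0$ and $U_\infty$ determine all the $U_x$. Put
$$N^+=\bar0,\qquad N^-=\overline\infty,\qquad V^+=X\setminus N^-,\qquad V^-=X\setminus N^+.$$
Let $\alpha_x\in U_\infty$ send $0$ to $x\in V^+$, and let $\beta_y\in U_0$ send $\infty$ to $y\in V^-$. These parametrizations make $V^+$ and $V^-$ into groups. Sums and negatives of points are taken in $V^+$ unless stated otherwise.

For $\sigma=\pm$, the set $N^\sigma$ is a proper subgroup of $V^\sigma$, and its cosets are the classes contained in $V^\sigma$. The points of $V^+\cap V^-=V^\sigma\setminus N^\sigma$ are called *units*. They generate both groups.

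For a unit $a$, the unique element of $U_0\alpha_aU_0$ interchanging $0$ and $\infty$ is
$$\mu_a=\beta_a^{-1}\alpha_a\beta_{-a}.$$
Indeed, the right factor must send $\infty$ to $-a$, and the left factor must send $a$ to $\infty$. Uniqueness gives $\mu_{-a}=\mu_a^{-1}$. Let $\tau$ be one fixed $\mu$-map. The *Hua subgroup* $H$ is generated by all products $\mu_a\mu_b$.

The hypotheses of the theorem are:

- **(J1)** $\mathbb M$ is *special*: $\tau(-a)=-\tau(a)$ for all units $a$.
- **(J2)** $U_\infty$ is abelian.
- **(J3)** If $a$ is a unit, so are $2a$ and $3a$.
- **(J4)** For $\sigma=\pm$ there is a biadditive map $V^\sigma\times V^\sigma\to\operatorname{Hom}(V^{-\sigma},V^\sigma)$, written $\mu_{x,z}$, such that $\mu_{a,b}=\mu_{a+b}-\mu_a-\mu_b$ whenever $a,b,a+b$ are units. Here all sums are in $V^\sigma$.

### Jordan pairs

A *Jordan pair* over $\mathbb Z$ is a pair $V=(V^+,V^-)$ of abelian groups with quadratic maps $Q:V^\sigma\to\operatorname{Hom}(V^{-\sigma},V^\sigma)$ satisfying the following identities in all scalar extensions. Here $Q_{x,z}=Q_{x+z}-Q_x-Q_z$ and $\{x,y,z\}=Q_{x,z}y$.

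- **(JP1)** $\{x,y,Q_xw\}=Q_x\{y,x,w\}$.
- **(JP2)** $\{Q_xy,y,z\}=\{x,Q_yx,z\}$.
- **(JP3)** $Q_{Q_xy}=Q_xQ_yQ_x$.

An element $x$ is *invertible* if $Q_x$ is, and then $x^{-1}=Q_x^{-1}x$. The pair is *local* if the non-invertible elements form a proper ideal. Put $B(x,y)z=z-\{x,y,z\}+Q_xQ_yz$. When $B(x,y)$ is invertible, the *quasi-inverse* is $x^y=B(x,y)^{-1}(x-Q_xy)$.

The main proof cites only two textbook facts, both already needed to define $\mathbb M(V)$.

- In a local pair, the non-invertible elements form the radical $\operatorname{Rad}V$. That is, they are the $x$ for which every $x^y$ exists [L, 4.4].
- *Addition formula* [L, 3.7]. Suppose $x^y$ exists. Then $(x^y)^z$ exists if and only if $x^{y+z}$ does, and the two are equal.

For a local pair $V$, the structure $\mathbb M(V)$ of [R, §7.1] is as follows. Its points are obtained by gluing $V^+$ to $V^-$, identifying each invertible $x$ with $-x^{-1}$. (In [R], $x\in V^+$ is written $[x,0]$ and $y\in V^-$ is written $[e,e^{-1}+y]$, for a fixed invertible $e\in V^+$.) The classes are the cosets of the radical.

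For $v\in V^+$, the permutation $\alpha'_v$ acts by $x\mapsto x+v$ on $V^+$ and by $y\mapsto y^v$ on $\operatorname{Rad}V^-$. For $w\in V^-$, define $\beta'_w$ symmetrically. One takes $U_\infty=\{\alpha'_v\}$, takes $U_0$ to be its conjugate by $\beta'_{e^{-1}}\alpha'_e\beta'_{e^{-1}}$, and obtains the other root groups by conjugation.

**Main Theorem.** *Let $\mathbb M$ be a local Moufang set satisfying (J1)–(J4).*

*(a) The groups $V^\pm$ are uniquely $2$- and $3$-divisible. The maps $Q_x=\frac12\mu_{x,x}$ make $V=(V^+,V^-)$ a local Jordan pair with radical $(N^+,N^-)$.*

*(b) $\mathbb M\cong\mathbb M(V)$.*

### Previous work and what is new

For ordinary Moufang sets, where $\sim$ is equality, the link with Jordan division algebras is due to De Medts and Weiss [DW]. The characterization by biadditivity is due to De Medts and Segev [DS, Corollary 5.12]. Grüninger has since sharpened the criteria in that setting; see [G1] and the account in [G2].

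The local theorem is due to De Medts and Rijcken [DR2] and is the culminating characterization in Rijcken's thesis [R, §§7.2–7.3]. I know of no other proof of it. Their argument obtains divisibility from a simultaneous induction on five statements. It then reaches (JP1) and (JP2) through more than twenty intermediate identities.

They prove (b) only under an extra hypothesis $(*)$, which amounts to $\alpha_v(y)=y^v$ for $y\in N^-$. They leave open whether $(*)$ is needed.

The new points are these.

1. Divisibility follows from three instances of (J4).
2. (JP3) is proved first, as a conjugation formula. One of its coefficients gives both a commutative product and a formula for the triple product. From that formula, (JP1) and (JP2) are immediate.
3. Hypothesis $(*)$ is redundant. So is the analogous hypothesis for $\mathrm{PSL}_2$, which answers the question raised in [R, §A.1].

The identities in Lemma 1 are known [DW, DS, R] and are reproved here. Expanding the fundamental formula at an identity element is classical, and (6) below is a standard formula once one has a Jordan algebra [M]. The device of checking an identity at a base point and then varying the base point appears in [DS] and [G1].

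Sections 2–4 prove the Main Theorem. Section 5 is not needed for it, and gives short proofs of the companion theorems of [R].

## 2. The group theory

In this section we assume only (J1), (J2), and that $2a$ is a unit for every unit $a$. For units $a,b$, at least one of $a\pm b$ is then a unit. Hence:

> **(G)** For a fixed unit $a$, the units $b$ for which $a+b$ is a unit generate $V^+$.

Call $g\in G$ a *swap* if it interchanges $0$ and $\infty$. By (LM2),
$$g\alpha_xg^{-1}=\beta_{gx},\qquad g\beta_yg^{-1}=\alpha_{gy}.\tag{1}$$
So a swap permutes the units and restricts to group isomorphisms $V^\pm\to V^\mp$. In particular, $V^-$ is abelian.

Taking $g=\tau$, we see that (J1) says that *a unit has the same negative in $V^+$ and in $V^-$*. Thus $g(-a)=-g(a)$ for all swaps $g$ and all units $a$.

**Lemma 1.** *Let $a,b$ be units and let $g$ be a swap. Then:*

- *(i) $\mu_a(a)=-a$ and $\mu_{-a}=\mu_a=\mu_a^{-1}$;*
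- *(ii) $g\mu_ag^{-1}=\mu_{ga}$;*
- *(iii) $(\mu_{a+b}-\mu_a-\mu_b)(b)=-2a$ if $a+b$ is a unit;*
- *(iv) $\mu_a\alpha_a\mu_a=\alpha_{-a}\mu_a\alpha_{-a}$.*

*Proof.* The three factors of $\mu_a=\beta_{-a}\alpha_a\beta_{-a}$ send $a\mapsto\infty\mapsto\infty\mapsto-a$. So $\mu_a(-a)=a$, and (1) gives $\mu_a\beta_{-a}=\alpha_a\mu_a$. Cancelling $\beta_{-a}$ on the right yields
$$\mu_a=\alpha_a\beta_{-a}\alpha_a.\tag{2}$$

Let $a,c$ be inequivalent units, and write $\ominus$ for subtraction in $V^-$. Evaluating (2) at $c-a$ gives
$$c\ominus a=\mu_a(c-a)-a.$$
The left side is a unit. It changes sign if we interchange $a$ and $c$, and also if we negate both. With $b=c-a$, these two symmetries read
$$\mu_a(b)-a=\mu_c(b)+c,\qquad \mu_a(b)-a=\mu_{-a}(b)-a.$$
The first is (iii), since $\mu_b(b)=-b$.

By the second and (G), the maps $\mu_a$ and $\mu_{-a}$ agree on $V^+$. They therefore agree on all units, and hence on $V^-$. This proves (i).

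By (1) and (2), $g\mu_ag^{-1}=\alpha_{-ga}\beta_{ga}\alpha_{-ga}=\mu_{-ga}$, which gives (ii). Both sides of (iv) equal $\beta_{-a}$. ∎

## 3. Proof of (a)

Now assume (J1)–(J4). Applying a swap shows that (J3) also holds in $V^-$.

### Step 1. Divisibility

Work in either group $V^\sigma$, and let $a$ be a unit. Apply (J4) to the pairs $(a,a)$, $(2a,-a)$ and $(2a,a)$. Since $\mu_{-a}=\mu_a$, we get
$$\mu_{a,a}=\mu_{2a}-2\mu_a,\qquad -2\mu_{a,a}=-\mu_{2a},\qquad 2\mu_{a,a}=\mu_{3a}-\mu_{2a}-\mu_a.$$
Hence $\mu_{a,a}=2\mu_a$, $\mu_{2a}=4\mu_a$ and $\mu_{3a}=9\mu_a$.

The $\mu$-maps are bijections $V^{-\sigma}\to V^\sigma$, so $2$ and $3$ act bijectively on $V^\sigma$. Thus $Q_x=\frac12\mu_{x,x}$ is defined and is quadratic in $x$. For units, $Q_a=\mu_a$.

### Step 2. It suffices to check identities on units

**Lemma 2.** *Let $W$ be a $\mathbb Z[\frac16]$-module and let $1\le d\le4$. Let $F:(V^\sigma)^d\to W$ be symmetric and multi-additive. If $f(x)=F(x,\dots,x)$ vanishes on units, then $F=0$.*

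*Proof.* With $\Delta_zf(x)=f(x+z)-f(x)$, we have
$$\Delta_{z_1}\cdots\Delta_{z_d}f(x)=d!\,F(z_1,\dots,z_d).$$
Take $x\in N^\sigma$ and all $z_i$ equal to a unit $a$. By (J3), the points $x+a,\dots,x+4a$ are units, so the equation reduces to $\pm f(x)=0$. Thus $f=0$ everywhere, and the same equation gives $F=0$. ∎

Each of (JP1)–(JP3) is homogeneous of degree at most $4$ in each variable. The difference of its two sides is therefore the diagonal of a multi-additive map. Since $4!$ is invertible, we may symmetrize this map in the slots belonging to each variable.

If the identity holds on units, then Lemma 2, applied to one variable at a time, shows that the symmetrized map is zero. The identity then holds everywhere, *and in every scalar extension*.

### Step 3. The identity (JP3)

For units, Lemma 1(i) and (ii) give $\mu_{\mu_a(b)}=\mu_a\mu_b\mu_a$. This is (JP3), which therefore holds in all scalar extensions by Step 2.

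In the same way, Lemma 1(ii) extends to
$$gQ_xg^{-1}=Q_{gx}\qquad(g\text{ a swap},\ x\in V^\pm).\tag{3}$$

### Step 4. The identities (JP1) and (JP2)

Let $e$ be any unit, and identify $V^-$ with $J=V^+$ by means of $\mu_e$. By (3), both quadratic maps become the same map
$$P:J\to\operatorname{End}J,\qquad P_x=Q_x\mu_e,\qquad P_e=1.$$
Define a biadditive product on $J$ by $xy=L_xy$, where $L_x=\frac12P_{x,e}$.

Since $\mu_e(e)=-e$, Lemma 1(iii) gives $P_{a,e}e=2a$ whenever $a$ and $a+e$ are units. By (G),
$$xe=x\qquad(x\in J).\tag{4}$$

Extend scalars to $\mathbb Z[s,t]/(s^2,t^2)$. Then $P_{e+sx}=1+2sL_x$. Using (4), the identity (JP3) for $e+sx$ and $e+ty$ reads
$$P_{e+2sx+ty+2st\,xy}=(1+2sL_x)(1+2tL_y)(1+2sL_x).$$
Comparing coefficients of $st$ gives
$$2P_{x,y}+4L_{xy}=4(L_xL_y+L_yL_x).\tag{5}$$

Both $P_{x,y}$ and the right side are symmetric in $x,y$. Hence $L_{xy}=L_{yx}$, and evaluating at $e$ gives $xy=yx$. Moreover, (5) says that
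$$\{x,y,z\}=2\bigl(x(zy)+z(xy)-(xz)y\bigr).\tag{6}$$
So $P_xe=x^2$, and
$$\{e,y,w\}=2yw=\{y,e,w\},\qquad \{x^2,e,z\}=2x^2z=\{x,x,z\}.$$

These are (JP1) with $x=e$ and (JP2) with $y=e$, for both signs $\sigma$. The element $e\in J$ represents $e\in V^+$ and $-e\in V^-$, and it was an arbitrary unit. Hence (JP1) and (JP2) hold on units. By Step 2, $V$ is a Jordan pair.

### Step 5. Locality

Under our identification, both $N^\pm$ become $N=N^+$. By (J3), $N$ is closed under halving.

For a unit $a$, the map $P_a=\mu_a\mu_e$ preserves $N$. So does $L_a=\frac12(P_{a+e}-P_a-1)$ when $a+e$ is also a unit. By (G), $N$ is an ideal of the commutative algebra $J$. By (6), a triple product with any entry in $N$ lies in $N$. Thus $(N^+,N^-)$ is a proper ideal of $V$.

If $x\in N$, then $P_xJ\subseteq N$, so $x$ is not invertible. Units are invertible, because $Q_a=\mu_a$. Hence $V$ is local with radical $(N^+,N^-)$. ∎

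## 4. Proof of (b)

The Jordan inverse of a unit $a\in V^+$ is $\mu_a^{-1}(a)=-a\in V^-$. The gluing $a\leftrightarrow-a^{-1}$ is therefore exactly the way $V^+$ and $V^-$ overlap in $X$. So $\mathbb M$ and $\mathbb M(V)$ have the same points and the same classes.

We claim that $\alpha_v=\alpha'_v$, that is,
$$\alpha_v(y)=y^v\qquad(y\in N^-,\ v\in V^+).$$
Every $v$ is a sum of units. By the addition formula, we may therefore assume that $v=e$ is a unit.

Use the identification of Step 4 for this $e$. We have
$$B(x,e)=1-2L_x+P_x=P_{e-x},\qquad x-P_xe=(e-x)-P_{e-x}e.$$
Therefore
$$x^e=(e-x)^{-1}-e\qquad\text{whenever $e-x$ is invertible.}\tag{7}$$
In $J$, the inverse of a unit $u$ is $P_u^{-1}u=\mu_e\mu_u(u)=\mu_e(-u)$. So for $x\in N$, Lemma 1(iv) gives
$$\mu_e\alpha_e\mu_e(x)=\mu_e(x-e)-e=(e-x)^{-1}-e=x^e.$$
This is the claim for $y=\mu_e(x)$.

Conjugating by $\mu_e$ and using (1) and (3), we also get $\beta_w=\beta'_w$ for all $w$. In particular, $\beta'_{e^{-1}}\alpha'_e\beta'_{e^{-1}}=\mu_e$. Thus $\mathbb M$ and $\mathbb M(V)$ have the same $U_\infty$ and the same $U_0$, and hence the same root groups. ∎

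## 5. The companion theorems

### 5.1. Projective lines

Let $R$ be a commutative local ring. The structure $\mathbb M(R)$ lives on $\mathbb P^1(R)$, with $\sim$ given by reduction modulo the maximal ideal. Its group $U_\infty$ consists of the maps $t_r:[p:q]\mapsto[p:q+rp]$. Its group $U_0$ is the conjugate of $U_\infty$ by $[p:q]\mapsto[-q:p]$.

The following is proved in [DR1] and [R, §6.2] under an extra hypothesis $(\star)$ on the action of $U_\infty$ on $\overline\infty$.

**Theorem 3.** *Assume (J1) and (J2), that $H$ is abelian, and that $2a$ is a unit for every unit $a$. Then $\mathbb M\cong\mathbb M(R)$ for a commutative local ring $R$ in which $2$ is invertible.*

*Proof.* Fix a unit $e$, and put $h_a=\mu_a\mu_e$ and $j(a)=-\mu_e(a)$. Let $R$ be the commutative subring of $\operatorname{End}V^+$ generated by $H$. Lemma 1 gives $j(e)=e$, $h_aj(a)=a$, and
$$(h_{a+b}-h_a-h_b)\,j(b)=2a\qquad(a,\ b,\ a+b\text{ units}).\tag{8}$$

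Taking $b=a$ gives $h_{2a}j(a)=4a$. So every unit lies in $2V^+$, and $2V^+=V^+$. Taking $b=e$ and using (G) then gives $Re=V^+$.

Since $R$ is commutative, $r\mapsto re$ is also injective. Identify $V^+$ with $R$ in this way, so that $e=1$. Then $4=h_{2e}$ is invertible.

Suppose $a$ and $a+1$ are units. By (8), the element $r=h_{a+1}-h_a-1$ satisfies both $r=2a$ and $rj(a)=2$. So $aj(a)=1$. Replacing $a$ by $-a$ if necessary, this holds for all units, and hence $h_a=a^2$.

The subgroup $N^+$ is $H$-invariant, so it is an ideal. Its complement consists of invertible elements, so $R$ is local. Since $h_a=a^2$, this is the ring constructed in [R].

Identify $X$ with $\mathbb P^1(R)$ by $z\mapsto[1:z]$ and $\mu_e(z)\mapsto[-z:1]$ for $z\in R$. These prescriptions agree on units and respect $\sim$.

On $R$, the map $\mu_a=\mu_eh_a^{-1}$ agrees with $[p:q]\mapsto[-q:a^2p]$. Both maps are involutions and $X=R\cup\mu_a(R)$, so they agree everywhere.

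Multiplying matrices gives $(t_a\mu_a)^3=1$, so $t_a$ satisfies the relation of Lemma 1(iv), just as $\alpha_a$ does. For $x\in N^+$, we obtain
$$\mu_at_a\mu_a(x)=\mu_a(x-a)-a=\mu_a\alpha_a\mu_a(x).$$
Thus $t_a=\alpha_a$ on $N^-$ as well as on $R$. Since units generate $R$, we conclude that $\mathbb M=\mathbb M(R)$. ∎

### 5.2. The Hua subgroup and the construction criterion

The next theorem combines the main results of [R, §2.3] and [R, §3.2]. The proof is the usual Bruhat argument, arranged so that it needs no quasi-inverses.

**Theorem 4.** *Let $(X,\sim)$ have at least three classes. Let $A,B$ be groups of $\sim$-preserving permutations satisfying (LM1) and (LM1′) at inequivalent points $\infty,0$ respectively. Define $\alpha_x,\beta_y,\mu_a,\tau,H$ as in Section 1, and let $B^\circ$ be the stabilizer in $B$ of the class $\overline\infty$.*

*Then $A,B$ are the root groups $U_\infty,U_0$ of a local Moufang set if and only if $\mu_aA\mu_a^{-1}=B$ for all units $a$. In that case*
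$$G=AHB\cup B^\circ\tau HB,\qquad G_0=HB,\qquad G_{0,\infty}=H.$$

*Proof.* Necessity is (LM2). Conversely, assume the condition. Since $\mu_{-a}=\mu_a^{-1}$, conjugation by any $\mu_a$ interchanges $A$ and $B$. So $K=HB$ is a group normalizing $B$, and left multiplication by $\mu_a$ interchanges $AK$ and $B\tau K$.

Put $G=\langle A,B\rangle$, $\Omega=AK\cup B\tau K$ and $B^\times=B\setminus B^\circ$. If $\beta\in B^\times$, then $\tau^{-1}\beta\tau=\alpha_c\in B\mu_cB$ for some unit $c$. Hence
$$B^\times\tau K\subseteq\tau B\tau K=AK,$$
and so $\Omega=AK\cup B^\circ\tau K$. For a unit $a$ we have $\alpha_a\in B\mu_aB^\times$, and therefore
$$\alpha_aB^\circ\tau K\subseteq B\mu_aB^\times\tau K\subseteq B\mu_aAK=B\tau K.$$

Thus $\Omega$ is stable under left multiplication by all $\alpha_a$ and $\mu_a$ with $a$ a unit. These elements generate $G$ and are closed under inversion, so $\Omega=G$. Elements of $B^\circ\tau K$ send $0$ into $\overline\infty$. It follows that $G_0=K$ and $G_{0,\infty}=H$.

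Now $G$ is transitive and $B$ is normal in $G_0$. So $U_{g0}=gBg^{-1}$ is well defined, and $U_\infty=A$. These groups satisfy (LM1), (LM1′) and (LM2).

If $x\sim y$, choose $z\not\sim x$ and $u\in U_z$ with $ux=y$. By (LM1′), $u$ fixes every class. Since $U_y=uU_xu^{-1}$, this gives (LM0). ∎

In the construction of [R], one has $B=\theta A\theta^{-1}$ for a given permutation $\theta$ interchanging $0$ and $\infty$. The Hua map of $a$ lies in $A\mu_aB\theta$, so it normalizes $A$ exactly when $\mu_aB\mu_a^{-1}=A$. This gives the other form of the criterion stated there.

### 5.3. The converse of the Main Theorem

**Theorem 5** ([DR2]; [R, §§7.1, 7.3.1]). *For every local Jordan pair $V$, the structure $\mathbb M(V)$ is a local Moufang set. If $2$ and $3$ act bijectively on $V^+$, then $\mathbb M(V)$ satisfies (J1)–(J4), and its Jordan pair is $V$.*

*Proof.* Inversion is compatible with passing to $V/\operatorname{Rad}V$, so the classes are well defined. By the addition formula, $A=\{\alpha'_v\}$ and $B=\{\beta'_w\}$ are groups of $\sim$-preserving permutations. They act by translations on $V^+$ and $V^-$ respectively, so they satisfy (LM1) and (LM1′).

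Let $e\in V^+$ be any invertible element, and identify $V^-$ with $J=V^+$ by $Q_e$. By (JP3), both quadratic maps become $P_x=Q_xQ_e^{-1}$. By (JP1), $\{x,e,z\}=P_{x,e}z$ and $P_{x,e}e=2x$. These are all that the proof of (7) used.

The point set now consists of two copies of $J$, glued by $x\leftrightarrow-x^{-1}$. The involution $m$ exchanging the copies conjugates $A$ to $B$. Put $\alpha=\alpha'_e$ and $\beta=\beta'_{e^{-1}}=m\alpha m$.

For $x\in V^+$ with $x\not\sim e$, we have $\beta(x)=x^e$. For radical $x$ this is the definition. For invertible $x$ it says that $(x^{-1}-e)^{-1}=x^e$, which follows from the standard identity $B(x,y)=Q_xQ_{x^{-1}-y}$ [L, 2.12].

By (7), therefore, $\beta(x)=\alpha^{-1}m\alpha^{-1}(x)$. So $(\alpha m)^3$ fixes every point outside $\bar e\cup\overline\infty$. Its fixed set is invariant under $\alpha m$, which cyclically permutes $\bar0,\overline\infty,\bar e$. Hence $(\alpha m)^3=1$.

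It follows that $m=\beta\alpha\beta$, so $m=\mu_e$. As $e$ was arbitrary, Theorem 4 shows that $\mathbb M(V)$ is a local Moufang set.

We have also shown that $\mu_e$ acts as $Q_e$ on $V^-$ and as $Q_e^{-1}=Q_{-e^{-1}}$ on $V^+$. This gives (J4), with $\mu_{x,z}=Q_{x,z}$, so the Main Theorem recovers $Q$. Finally, (J1) holds because $m(x)=-x^{-1}$ on units, (J2) is clear, and (J3) follows from $Q_{ka}=k^2Q_a$. ∎
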